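\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Squares of thick sets in split and perfect algebraic groups}
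\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is \emph{$n$-absolutely connected} if it equals $P^n$ for each of its thick subsets $P$. Gismatullin showed that Chevalley groups over infinite fields are 12-absolutely connected. We prove that they are 2-absolutely connected, which is optimal. We obtain the same bound for all perfect connected linear algebraic groups over algebraically closed fields, and so answer a question of Gismatullin. We also show that the bound 2 fails for a quasi-split group, and that no bound is valid for all isotropic groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a group, possibly with additional first order structure, let $\Gamma^*$ be a monster model of it and let $A\subset\Gamma^*$ be small. The component ${\Gamma^*}^{\infty}_A$ is the least $A$-invariant subgroup of bounded index. It is generated by the set $X_{\Theta_A}$ of all quotients $a^{-1}b$, where $a,b$ begin an $A$-indiscernible sequence. The number of factors needed is governed by the following combinatorial notions.
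\begin{itemize}
\item A subset $P\subseteq\Gamma$ is \emph{$n$-thick} if $P=P^{-1}$ and for any $a_1,\ldots,a_n\in\Gamma$ there are $i<j$ with $a_i^{-1}a_j\in P$. It is \emph{thick} if it is $n$-thick for some $n$.
\item $\Gamma$ is \emph{$n$-absolutely connected} (\emph{$n$-ac}) if $P^n=\Gamma$ for every thick $P\subseteq\Gamma$. It is \emph{absolutely connected} if it is $n$-ac for some $n$.
\end{itemize}
If $\Gamma$ is $n$-ac, then $\Gamma^*=X_{\Theta_A}^n$, whatever the structure and the parameters are \cite[Proposition 2.2]{gis}.

Gismatullin \cite[Theorem 6.7]{gis} proved that $[G(k),G(k)]$ is 12-ac for every split semisimple group $G$ over an infinite field $k$. The absolute connectedness of these groups is used in \cite{gk} in the study of connected components of group extensions. We know of no later improvement of the constant. For a perfect connected linear algebraic group over an algebraically closed field, \cite[Proposition 6.9]{gis} gives the bound $12(4r)^m$, where $r$ is the commutator width and $m$ is the derived length of the radical. This led to the following problem.

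\begin{ques}[{\cite[Question 6.11]{gis}}]
Can the bound for perfect algebraic groups be chosen independently of the group?
\end{ques}

We determine the best constant in both situations. Note that a nontrivial group is never 1-ac (\ref{lem:basic}).

\begin{thm}{\bf \ref{thm:split}}
For every infinite field $k$ and every $k$-split semisimple $k$-group $G$, the group $[G(k),G(k)]$ is 2-absolutely connected.
\end{thm}

\begin{thm}{\bf \ref{thm:perfect}}
Let $G$ be a connected linear algebraic group over an algebraically closed field $K$. If $G(K)$ is perfect, then it is 2-absolutely connected.
\end{thm}

Both theorems follow from one result on extensions of Chevalley groups by amenable groups (\ref{thm:main}). The first theorem does not extend to quasi-split groups, since $\SU(1,2)$ is not 2-ac (\ref{prop:su}). For isotropic groups there is no uniform bound at all (\ref{prop:so}).

The constant 12 in \cite{gis} is a product $4\cdot3$: the set $P^4$ contains a normal thick set, and a regular semisimple class covers the group in three steps. Our argument avoids normal sets and has two parts. First we show that, in any group, $g$ lies in the square of every thick set if and only if every finite partition has cells $A_1,A_2,A_3$ such that both $A_1A_2$ and $A_1gA_2$ meet $A_3$ (\ref{thm:crit}). Then we find such cells by means of a mixing property of invariant means on two opposite Borel subgroups (\ref{prop:mix}).

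Several ideas come from elsewhere. The proof of (\ref{thm:crit}) adapts the insensitivity argument from Shelah's proof of the Hales--Jewett theorem \cite{shelah}. The criterion is close in spirit to Hrushovski's description of the error set of a quasi-homomorphism by the Lascar neighbour relation \cite{hru}, which we do not use. The mixing property is modelled on Gowers' theorem on quasirandom groups \cite{gowers} and on the work of Bergelson and Furstenberg on amenable minimally almost periodic groups \cite{bf}. In our case the group itself need not be amenable. Averages invariant under the affine group of a field were used by Bergelson and Moreira \cite{bm}. Lemma \ref{lem:ranktwo} is an exact form, for infinite fields, of the estimates for angles between fixed spaces of root subgroups known from the theory of property (T), where Hilbert--Schmidt operators also play a role; see \cite[Section 4]{erz}. In combinatorics, thick sets in our sense are a finitary variant of $\Delta^*$ sets; for the commutative theory see \cite{bfw,bdgl}.

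\section{Basic notation and prerequisites}

Throughout, $k$ is an infinite field and $e$ is the neutral element of a group. Abstract groups carry the discrete topology.

\subsection{Thick sets}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The set of elements lying in $P^2$ for all thick $P\subseteq\Gamma$ is invariant under conjugation.
\item A homomorphic image of an $n$-ac group is $n$-ac.
\item A nontrivial group is not 1-ac.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ and $(2)$ hold because the preimage of a thick set under a homomorphism is thick. $(3)$ If $g\ne e$, then $\Gamma\setminus\{g,g^{-1}\}$ is 4-thick.
\end{proof}

\subsection{Means and representations}\label{sec:means}

For a mean $m$ on a set $X$, let $L^2(m)$ be the Hilbert space obtained from $\ell^\infty(X)$ and the form $m(f\bar f')$. We write $m_x$ when the variable has to be indicated. Every amenable group has a left invariant mean which is \emph{ergodic}, in the sense that the invariant vectors of $L^2(m)$ are constant. Indeed, invariant means are invariant probability measures on the Stone--\v Cech compactification, and any extreme one will do. The same holds on the right.

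Given a unitary representation of a group and a subgroup $V$, we denote by $Q_V$ the orthogonal projection onto the $V$-fixed vectors.

The affine group of $k$ is solvable, hence amenable. Pushing a F{\o}lner net forward to $k$, we get a net of finitely supported probability measures $\nu$ on $k$ which is asymptotically invariant, in the $\ell^1$-norm, under each affine bijection. We fix such a net, and \emph{all limits below are taken along it}. Since $k$ is infinite, $\max_c\nu(c)\to0$, so we may assume that $\nu(0)=0$. The mean ergodic theorem says that
\begin{equation}\label{eq:met}
\sum_c\nu(c)\tau(c)f\longrightarrow Q_kf
\end{equation}
in norm, for every unitary representation $\tau$ of $(k,+)$ and every vector $f$.

We also use the Schwartz--Zippel inequality: if independent $k$-valued random variables have all atoms of size at most $\delta$, then a nonzero polynomial of degree $n$ in them vanishes with probability at most $n\delta$. Averaging over translates of large boxes, we deduce that the zero set of a nonzero polynomial is null for every translation invariant mean on $k^l$.

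\subsection{Chevalley groups}\label{sec:chev}

We follow \cite{stein,carter}. Let $S$ be the group of $k$-points of a simply connected $k$-split semisimple group, with root system $\Phi$, simple roots $\alpha_1,\ldots,\alpha_l$ and root subgroups $U_\alpha=x_\alpha(k)$. Let $B^\pm=TU^\pm$ be the standard opposite Borel subgroups of $S$. Put $x_i=x_{\alpha_i}$, $y_i=x_{-\alpha_i}$ and $h_i=\alpha_i^\vee$. We need the following facts.
\begin{itemize}
\item $T$ is the direct product of the groups $h_i(k^\times)$, and $B^-\cap B^+=T$.
\item $x_i(k)$ commutes with $y_j(k)$ for $i\ne j$, and $h_i(b)x_i(c)h_i(b)^{-1}=x_i(b^2c)$.
\item $B^-B^+=U^-TU^+$ is the set of $k$-points of a Zariski open set, the big cell, and the factorization in $U^-TU^+$ is unique.
\end{itemize}
Multiplication of matrices in $\SL_2(k)$ gives, for $a,c\in k^\times$,
\begin{equation}\label{eq:sl2}
x_i\left(a+c^{-1}\right)y_i\left(-a^{-1}\right)=y_i(c)\,h_i\left(-(ac)^{-1}\right)x_i\left(-a-a^2c\right).
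\end{equation}
Every element of $S$ is conjugate in $S$ to an element of $B^-B^+$. Indeed, the set of suitable conjugating elements is open, it is nonempty over the algebraic closure (where every element lies in a Borel subgroup), and $S$ is Zariski dense.

\section{Squares of thick sets}

In this section $\Gamma$ is an arbitrary group.

\begin{definition}
Let $g\in\Gamma$. A triple $(A_1,A_2,A_3)$ of subsets of $\Gamma$ is a \emph{$g$-triangle} if $A_1gA_2\cap A_3\ne\emptyset$.
\end{definition}

\begin{theorem}\label{thm:crit}
The following conditions on $g\in\Gamma$ are equivalent.
\begin{enumerate}
\item $g\in P^2$ for every thick $P\subseteq\Gamma$.
\item For every finite partition of $\Gamma$, some triple of cells (not necessarily distinct) is both an $e$-triangle and a $g$-triangle.
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$ Condition $(2)$ says that for every finite colouring of $\Gamma$ there are $h,h',b,b'$ such that
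\begin{equation}\label{eq:col}
h\sim h',\qquad b\sim b',\qquad hb\sim h'gb',
\end{equation}
where $\sim$ means having the same colour. The space of colourings with $N$ colours is compact. Hence there is a finite set $E_N\subseteq\Gamma$ which contains such a quadruple for each of them.

Let $P$ be $n$-thick, let $M$ be the Ramsey number $R(n,n)$, and let $\phi$ be the characteristic function of $g^{-1}P$. For $i=1,\ldots,M$ define recursively
\[
N_i=2^{7^M|F_1|\cdots|F_{i-1}|},\qquad F_i=\{e\}\cup E_{N_i}\cup E_{N_i}E_{N_i}\cup E_{N_i}gE_{N_i}.
\]
Next we choose $h_i,h_i',b_i,b_i'\in E_{N_i}$ in the opposite order $i=M,\ldots,1$, and put
\[
D_i=\{e,\ h_i,\ h_i',\ b_i,\ b_i',\ h_ib_i,\ h_i'gb_i'\}\subseteq F_i.
\]
At step $i$, colour $z\in\Gamma$ by the function
\[
(w,w')\longmapsto\phi(wzw'),\qquad w\in F_1\cdots F_{i-1},\quad w'\in D_{i+1}\cdots D_M,
\]
where an empty product is $\{e\}$. There are at most $N_i$ colours, and we take a quadruple satisfying (\ref{eq:col}). This construction has the following effect.
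\begin{itemize}
\item[($*$)] If $z_i\in D_i$ for all $i$, then $\phi(z_1\cdots z_M)$ does not change when one factor $z_i=h_i$, $b_i$ or $h_ib_i$ is replaced by $h_i'$, $b_i'$ or $h_i'gb_i'$, respectively.
\end{itemize}

For $j\le M$ put
\[
a_j=(h_1b_1)\cdots(h_{j-1}b_{j-1})h_j,\qquad a_j'=(h_1'gb_1')\cdots(h_{j-1}'gb_{j-1}')h_j'.
\]
If $i<j$, then $a_i^{-1}a_j=w_{ij}$ and ${a_i'}^{-1}a_j'=gw_{ij}'$, where
\begin{align*}
w_{ij}&=b_i\,(h_{i+1}b_{i+1})\cdots(h_{j-1}b_{j-1})\,h_j,\\
w_{ij}'&=b_i'\,(h_{i+1}'gb_{i+1}')\cdots(h_{j-1}'gb_{j-1}')\,h_j'.
\end{align*}
There are $i<j$ such that both $w_{ij}\in P$ and $gw_{ij}'\in P$. Otherwise, by Ramsey's theorem, one of these two conditions would fail for all pairs from some $n$ indices, contradicting thickness. Repeated use of ($*$) gives $\phi(w_{ij})=\phi(w_{ij}')=1$, that is, $gw_{ij}\in P$. Thus $g=(gw_{ij})w_{ij}^{-1}\in P^2$.

$(1)\Rightarrow(2)$ Suppose that a partition violates $(2)$. For $z\in\{e,g\}$ let $C_z$ be the union of the cells $A$ for which $(A,A,A)$ is a $z$-triangle. Then $C_e\cap C_g=\emptyset$. Put $C=C_e\cap gC_g$ and $P=C\cap C^{-1}$.

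We check that $P$ is thick. Given a long sequence $(a_i)$, write $w_{ij}=a_i^{-1}a_j$ and colour the pair $i<j$ by the four cells containing $w_{ij}^{\pm1}$ and $g^{-1}w_{ij}^{\pm1}$. By Ramsey's theorem there is a monochromatic triple $i<j<s$. The identities
\[
w_{ij}w_{js}=w_{is},\qquad \left(g^{-1}w_{ij}\right)g\left(g^{-1}w_{js}\right)=g^{-1}w_{is}
\]
show that $w_{is}\in C$. The same identities with the three indices in reverse order show that $w_{is}^{-1}\in C$. So $P$ is thick. If $g\in P^2$, then $x,gx\in P$ for some $x$, and $x\in C_e\cap C_g$, which is impossible.
\end{proof}

\section{Averages in unitary representations}

We prove two vanishing results, (\ref{lem:gauss}) and (\ref{prop:vanish}), for use in Section \ref{sec:split}. The first one replaces the estimate for Gauss sums over a finite field.

\begin{lemma}\label{lem:gauss}
Let $\chi$ be a nontrivial unitary character of $k^\times$. Then
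\[
\Bigl\|\sum_c\nu(c)\chi\left(c^{-1}\right)\tau\left(c^{-1}\right)\Bigr\|\longrightarrow0,
\]
uniformly over all unitary representations $\tau$ of $(k,+)$.
\end{lemma}
\begin{proof}
Write $\E$ for the average over $d=c^{-1}$. The distribution of $d$ is asymptotically invariant under multiplication by each element of $k^\times$. Given $\varepsilon>0$, choose a F{\o}lner set $F\subset k^\times$ such that $n=|F|\ge\varepsilon^{-2}$ and $s=\left|\sum_{t\in F}\chi(t)\right|\le\varepsilon n$. For a unit vector $f$ put $w=\E\,\chi(d)\tau(d)f$ and $\psi(d)=\langle\tau(d)f,f\rangle$. Then
\[
nw=\E\,\chi(d)\sum_{t\in F}\chi(t)\tau(td)f+o(1).
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
n^2\|w\|^2&\le\sum_{t,t'\in F}\chi(t/t')\,\E\,\psi((t-t')d)+o(1)\\
&=n+(s^2-n)\,\E\,\psi(d)+o(1).
\end{align*}
The errors do not depend on $\tau$ or $f$. Hence $\|w\|^2\le3\varepsilon^2+o(1)$.
\end{proof}

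\begin{lemma}\label{lem:abel}
Let $V,W$ be subgroups of a group acting unitarily, let $w_1,w_2,\ldots\in W$, and put $V_j=w_jVw_j^{-1}$. Each of the following conditions implies $Q_VQ_W=0$.
\begin{enumerate}
\item There is $q$ such that $Q_{V_1}+\cdots+Q_{V_n}\le q$ for all $n$.
\item The $V_j$ lie in an abelian group $M$ with $Q_M=0$, and there is $q$ such that any $q+1$ of them generate $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ If $f$ is fixed by $W$, then $\|Q_{V_j}f\|=\|Q_Vf\|$. So $n\|Q_Vf\|^2\le q\|f\|^2$ for all $n$. $(2)$ The projections $Q_{V_j}$ commute and the product of any $q+1$ of them is zero. So $(1)$ holds.
\end{proof}

From now on we use the notation of Section \ref{sec:chev}.

\begin{lemma}\label{lem:ranktwo}
Let $\alpha\neq\beta$ be positive roots with $\alpha-\beta\notin\Phi$, and let $N=\langle U_\alpha,U_\beta\rangle$.
\begin{enumerate}
\item $N$ contains $U_\gamma$ for every root $\gamma=i\alpha+j\beta$ with integers $i,j\ge0$.
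\item $Q_{U_\alpha}$ and $Q_{U_\beta}$ commute in every unitary representation of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The roots $\alpha,\beta$ form a base of the system $\Phi\cap(\mathbb Z\alpha+\mathbb Z\beta)$. We may assume that $|\alpha|\le|\beta|$. Put $q=-\langle\beta,\alpha^\vee\rangle\in\{0,1,2,3\}$. The positive roots of this system other than $\alpha$ are $\beta,\beta+\alpha,\ldots,\beta+q\alpha$, together with $3\alpha+2\beta$ if $q=3$. Let $M$ be the group generated by their root subgroups. Let $Z=U_{3\alpha+2\beta}$ if $q=3$, and $Z=\{e\}$ otherwise. Put
\[
v_r(s)=x_\alpha(r)x_\beta(s)x_\alpha(-r),\qquad V_r=v_r(k).
\]
By the Chevalley commutator formula \cite[Theorem 5.2.2]{carter}, $U_\alpha$ normalizes $M$, the group $Z$ is central in $MU_\alpha$, and $M/Z\cong k^{q+1}$. The image of $v_r(s)$ in $k^{q+1}$ is $s(1,\pm r,\ldots,\pm r^q)$, with signs independent of $r$. The coefficients are $\pm1$ because $\beta-\alpha$ is not a root, so the characteristic plays no role. By the Vandermonde determinant, any $q+1$ of the groups $V_r$ generate $M$ modulo $Z$. If $q=3$, then $3\alpha+\beta$ is the only root of $M$ whose subgroup does not commute with $U_\beta$, and
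\begin{equation}\label{eq:g2}
v_r(s)x_\beta(t)v_r(s)^{-1}=x_\beta(t)x_{3\alpha+2\beta}\left(\pm r^3st\right).
\end{equation}
Therefore $Z\subseteq N$ and $N=MU_\alpha$, which proves $(1)$.

$(2)$ Split the representation into three invariant parts, the images of $Q_M$, $Q_Z-Q_M$ and $1-Q_Z$. On the first part $Q_{U_\beta}=1$. On the second part $Q_{U_\beta}Q_{U_\alpha}=0$, by Lemma \ref{lem:abel}$(2)$ applied to $M/Z$. The third part occurs only for $q=3$, and we now work in it. Let $r\ne0$. By (\ref{eq:g2}), the conjugates of $U_\beta$ by the elements of $V_r$ are pairwise distinct lines in $U_\beta Z\cong k^2$. So $Q_{V_0}Q_{V_r}=0$ by Lemma \ref{lem:abel}$(2)$. Conjugating by $U_\alpha$, we see that the projections $Q_{V_r}$, $r\in k$, are pairwise orthogonal. Now Lemma \ref{lem:abel}$(1)$ gives $Q_{U_\beta}Q_{U_\alpha}=0$. Thus the two projections commute on each part.
\end{proof}

\begin{corollary}\label{cor:prod}
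In every unitary representation of $U^+$, the product of the projections $Q_{U_{\alpha_i}}$, $1\le i\le l$, in any order, is $Q_{U^+}$.
\end{corollary}
\begin{proof}
The projections commute by (\ref{lem:ranktwo}$(2)$). It remains to see that the groups $U_{\alpha_i}$ generate $U^+$. If a positive root $\gamma$ is not simple, choose a simple root $\alpha$ with $\gamma-\alpha\in\Phi$, and let $\beta$ be the first root of the $\alpha$-string through $\gamma$. Then $\beta$ is positive, its height is smaller than that of $\gamma$, and $U_\gamma\subseteq\langle U_\alpha,U_\beta\rangle$ by (\ref{lem:ranktwo}$(1)$). We conclude by induction on the height.
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $\sigma$ be a unitary representation of $B^+$ without nonzero fixed vectors, and let $D$ be a $T$-fixed vector. For $a_i\in k$, $b_i\in k^\times$ and arbitrary functions $t_i\colon k\to T$, put
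\[
L_i=\sum_c\nu(c)\,\sigma\left(x_i\left(a_i+b_i^2c\right)t_i(c)\right).
\]
Then $\|L_1\cdots L_lD\|\to0$, uniformly in the $a_i$, $b_i$ and $t_i$. The same is true for any other order of the factors, and for $B^-$ with $y_i$ in place of $x_i$.
\end{proposition}
\begin{proof}
Write $Q_i=Q_{U_{\alpha_i}}$ and $\gamma=x_i(a_i)h_i(b_i)$. Let $D'$ be fixed by $T$. Then $L_iD'=\sigma(\gamma)\sum_c\nu(c)\sigma(x_i(c))D'$. The vector $Q_iD'$ is fixed by $T$ and by $U_{\alpha_i}$, hence by $\gamma$. Therefore
\[
\|(L_i-Q_i)D'\|=\Bigl\|\sum_c\nu(c)\sigma(x_i(c))D'-Q_iD'\Bigr\|.
\]
The right side does not involve $a_i,b_i,t_i$, and it tends to $0$ by (\ref{eq:met}). Since the $L_i$ are contractions,
\[
\|L_1\cdots L_lD-Q_1\cdots Q_lD\|\le\sum_{i=1}^l\|(L_i-Q_i)Q_{i+1}\cdots Q_lD\|\longrightarrow0.
\]
By (\ref{cor:prod}), $Q_1\cdots Q_lD=Q_{U^+}D$. This vector is fixed by $B^+$, so it is zero. The last assertion follows by renumbering the simple roots, or by passing to the opposite positive system.
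\end{proof}

\section{Split semisimple linear groups}\label{sec:split}

Our goal is Theorem \ref{thm:main}, from which the two theorems of the introduction follow. Until its proof is complete we fix the following data:
\begin{itemize}
\item an epimorphism $\pi\colon\Gamma\to S$ with amenable kernel $R$, where $S$ is as in Section \ref{sec:chev};
\item the amenable groups $\Gamma^\pm=\pi^{-1}(B^\pm)$ and $\Gamma^0=\pi^{-1}(T)$;
\item the set $\Omega=\Gamma^-\Gamma^+$, and the map $t\colon\Omega\to T$ sending $z$ to the middle factor of $\pi(z)\in U^-TU^+$.
\end{itemize}
We assume that
\begin{equation}\label{eq:H}
\text{every finite-dimensional unitary representation of $\Gamma^+$ is trivial on $R$.}\tag{H}
\end{equation}
Since $\Gamma^-$ is conjugate to $\Gamma^+$, it has the same property. For Theorem \ref{thm:split} only the case $R=\{e\}$ is needed.

Choose an ergodic right invariant mean $m^-$ on $\Gamma^-$ and an ergodic left invariant mean $m^+$ on $\Gamma^+$. The group $\Gamma^\pm$ acts unitarily on $\HH^\pm=L^2(m^\pm)$ by
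\[
(\rho^-(\gamma)f)(\beta)=f(\beta\gamma),\qquad(\rho^+(\gamma')f')(\beta')=f'\left(\gamma'^{-1}\beta'\right).
\]
Let $\EE^\pm\subseteq\HH^\pm$ be the closed span of the finite-dimensional invariant subspaces, and let $\W^\pm$ be its orthogonal complement. We regard a unitary character $\chi$ of $T$ as a function on $\Omega$, and so on $\Gamma^\pm$, by composing it with $t$.

\begin{lemma}\label{lem:char}
The unitary characters of $T$ form an orthonormal basis of $\EE^-$ and of $\EE^+$.
\end{lemma}
\begin{proof}
By (\ref{eq:H}), a finite-dimensional unitary representation of $\Gamma^\pm$ is a representation of $B^\pm$. Only finitely many characters $\psi$ of a root subgroup $U_\alpha\cong k$ occur in it, and $\alpha^\vee(k^\times)$ permutes them. So for each $\psi$ there is $b\in k^\times$ with $b^2\ne1$ and $\psi((b^2-1)x)=1$ for all $x$, whence $\psi=1$. Thus the representation is a sum of characters of $T$. By ergodicity, each eigenspace in $\HH^\pm$ is spanned by a character. Distinct characters have distinct eigenvalues, so they are orthogonal.
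\end{proof}

The iterated mean $m=m^-_\beta m^+_{\beta'}$ on $\Gamma^-\times\Gamma^+$ is invariant under the maps $(\beta,\beta')\mapsto(\beta\gamma,\gamma'^{-1}\beta')$. The products $f(\beta)f'(\beta')$ span a closed invariant subspace of $L^2(m)$, which we identify with $\HH^-\otimes\HH^+$.

For $r\in k^l$ and $a\in(k^\times)^l$ choose $X_r,Y_a\in\Gamma$ such that
\[
\pi(X_r)=x_1(r_1)\cdots x_l(r_l),\qquad\pi(Y_a)=y_1\left(-a_1^{-1}\right)\cdots y_l\left(-a_l^{-1}\right).
\]
Given subsets $A_1,A_2,A_3\subseteq\Gamma$ and $g\in\Gamma$, put
\begin{gather*}
\xi_r(\beta)=\one_{A_1}(\beta X_r),\qquad\eta_a(\beta')=\one_{A_2}(Y_a\beta'),\\
\mu_1(r)=m^-(\xi_r),\qquad\mu_2(a)=m^+(\eta_a),\qquad\mu_3=m\left(\one_{A_3}(\beta\beta')\right),\\
\Lambda_g(r,a)=m\left(\xi_r(\beta)\,\eta_a(\beta')\,\one_{A_3}(\beta X_r\,g\,Y_a\beta')\right).
\end{gather*}
If $\Lambda_g(r,a)>0$, then $(A_1,A_2,A_3)$ is a $g$-triangle.

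Finally, fix a translation invariant mean $\lambda$ on $k^l$. For $c\in(k^\times)^l$ let $c^{-1}$ be the coordinatewise inverse, and let $\nu^l$ be the product measure. For a bounded function $F(r,a)$ define
\begin{equation}\label{eq:E}
\E_\nu F=\lambda_a\sum_c\nu^l(c)F\left(a+c^{-1},a\right)=\lambda_r\sum_c\nu^l(c)F\left(r,r-c^{-1}\right).
\end{equation}
The two expressions agree because the sums are finite and $\lambda$ is invariant. The tuples $a$ with a zero coordinate form a null set, which we ignore.

\begin{proposition}\label{prop:mix}
For all subsets $A_1,A_2,A_3\subseteq\Gamma$,
\[
\E_\nu\bigl(\Lambda_e(r,a)-\mu_1(r)\mu_2(a)\mu_3\bigr)\longrightarrow0.
\]
\end{proposition}
\begin{proof}
Let $K$ be the orthogonal projection of $\one_{A_3}(\beta\beta')\in L^2(m)$ to $\HH^-\otimes\HH^+$. It is fixed by $\rho^-(\gamma)\otimes\rho^+(\gamma)$ for all $\gamma\in\Gamma^0$. Write $K=K_0+K_1+K_2$, where
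\[
K_0\in\EE^-\otimes\EE^+,\qquad K_1\in\W^-\otimes\HH^+,\qquad K_2\in\EE^-\otimes\W^+.
\]
Each $K_j$ has the same invariance as $K$.

Let $r=a+c^{-1}$ and $z=X_rY_a$. Since $x_i$ commutes with $y_j$ for $i\neq j$, formula (\ref{eq:sl2}) gives $\pi(z)=(v_1t_1u_1)\cdots(v_lt_lu_l)$, where
\[
v_i=y_i(c_i),\qquad t_i=h_i\left(-(a_ic_i)^{-1}\right),\qquad u_i=x_i\left(-a_i-a_i^2c_i\right).
\]
Moving the $u_i$ to the right, or the $v_i$ to the left, we get
\[
\pi(z)\in(v_1t_1\cdots v_lt_l)U^+\quad\text{and}\quad\pi(z)\in U^-(t_1u_1\cdots t_lu_l).
\]
Hence $t(z)=t_1\cdots t_l$ and $z=\gamma\gamma'^{-1}$, where $\gamma\in\Gamma^-$ and $\gamma'\in\Gamma^+$ satisfy
\begin{equation}\label{eq:cosets}
\pi(\gamma)\in v_1t_1\cdots v_lt_l\,T,\qquad\pi(\gamma')\in u_l^{-1}t_l^{-1}\cdots u_1^{-1}t_1^{-1}\,T.
\end{equation}
The projection to $\HH^-\otimes\HH^+$ is equivariant, so $\Lambda_e(r,a)=I_0+I_1+I_2$, where
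\[
I_j=\left\langle\left(\rho^-(\gamma)\otimes\rho^+(\gamma')\right)K_j,\ \xi_r\otimes\eta_a\right\rangle.
\]
We treat the three terms separately.

\emph{The term $I_0$.} By (\ref{lem:char}) and the invariance of $K_0$, we have $K_0=\sum_\chi\kappa_\chi\,\chi\otimes\chi$ with $\sum_\chi|\kappa_\chi|^2\le1$. Therefore
\[
I_0=\sum_\chi\kappa_\chi\,\chi(t(z))\,\langle\chi,\xi_r\rangle\langle\chi,\eta_a\rangle.
\]
By Bessel's inequality this series converges uniformly in $(r,a)$. The trivial character contributes $\mu_1(r)\mu_2(a)\mu_3$. Let $\chi\ne1$ and put $\chi_i=\chi\circ h_i$, so that some $\chi_i$ is nontrivial. The corresponding summand has the form
\[
\chi_1\left(c_1^{-1}\right)\cdots\chi_l\left(c_l^{-1}\right)f\left(a+c^{-1}\right)f'(a),
\]
where the functions $f,f'$ are bounded by $1$. Let $\tau_i$ be the representation of $(k,+)$ on $L^2(\lambda)$ by translations in the $i$-th coordinate. The $\E_\nu$-average of our summand is a matrix coefficient of the product of the contractions $\sum_c\nu(c)\chi_i(c^{-1})\tau_i(c^{-1})$, $1\le i\le l$. It tends to $0$ by (\ref{lem:gauss}). Thus $\E_\nu(I_0-\mu_1\mu_2\mu_3)\to0$.

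\emph{The term $I_1$.} Write $K_1=\sum_jw_j\otimes f_j$ with $w_j\in\W^-$ and $f_j$ orthonormal. Then $D=\sum_j\langle\,\cdot\,,w_j\rangle w_j$ is a positive operator of finite trace, supported on $\W^-$, and
\[
\langle D\xi,\xi\rangle=\sup_{\|\eta\|\le1}|\langle K_1,\xi\otimes\eta\rangle|^2\qquad(\xi\in\HH^-).
\]
This formula shows that $D$ commutes with $\rho^-(\Gamma^0)$, and that
\begin{equation}\label{eq:D}
|I_1|^2\le\left\langle\rho^-(\gamma)D\rho^-(\gamma)^{-1}\xi_r,\ \xi_r\right\rangle.
\end{equation}
Consider the Hilbert space of Hilbert--Schmidt operators on $\W^-$ which commute with $\rho^-(R)$. Conjugation defines a unitary representation $\sigma$ of $B^-=\Gamma^-/R$ on this space, and $D$ is a $T$-fixed vector. There is no nonzero $B^-$-fixed vector $D'$, since an eigenspace of $D'^*D'$ with nonzero eigenvalue would be a finite-dimensional invariant subspace of $\W^-$.

Use the second expression in (\ref{eq:E}). For fixed $r$ we have $a_i=r_i-c_i^{-1}$, so $t_i$ is a function of $c_i$ alone. By (\ref{eq:cosets}), (\ref{eq:D}) and $\|\xi_r\|\le1$,
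\[
\sum_c\nu^l(c)|I_1|^2\le\Bigl\|\sum_c\nu^l(c)\,\sigma\bigl(y_1(c_1)t_1\cdots y_l(c_l)t_l\bigr)D\Bigr\|.
\]
The right side tends to $0$ uniformly in $r$, by (\ref{prop:vanish}). Hence $\E_\nu|I_1|^2\to0$, and so $\E_\nu I_1\to0$.

\emph{The term $I_2$.} Exchanging the two tensor factors, we obtain from $K_2$ a $T$-fixed vector $D$ in the analogous representation $\sigma$ of $B^+$ on Hilbert--Schmidt operators on $\W^+$. This time use the first expression in (\ref{eq:E}). For fixed $a$, the element $t_i$ is again a function of $c_i$ alone, and
\[
\sum_c\nu^l(c)|I_2|^2\le\Bigl\|\sum_c\nu^l(c)\,\sigma\bigl(x_l(a_l+a_l^2c_l)t_l^{-1}\cdots x_1(a_1+a_1^2c_1)t_1^{-1}\bigr)D\Bigr\|.
\]
By (\ref{prop:vanish}) this tends to $0$ uniformly in $a$. Hence $\E_\nu I_2\to0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be the group of $k$-points of a simply connected split semisimple group over an infinite field $k$. Let $\pi\colon\Gamma\to S$ be an epimorphism with amenable kernel, satisfying \textup{(\ref{eq:H})}. Then $\Gamma$ is 2-absolutely connected.
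\end{theorem}
\begin{proof}
Let $g\in\Gamma$. By (\ref{lem:basic}$(1)$) and Section \ref{sec:chev} we may assume that $g\in\Omega$. We verify condition $(2)$ of Theorem \ref{thm:crit} for a partition into $N$ cells. Let $\mathcal T$ be the set of triples of cells which are $g$-triangles.

Call $(r,a)$ \emph{good} if $X_rgY_a\in\Omega$. For such a pair, invariance of $m$ gives $m(\one_{A_3}(\beta X_rgY_a\beta'))=\mu_3$. So for every triple of cells
\[
\Lambda_g(r,a)\le\min\{\mu_1(r),\mu_2(a),\mu_3\}.
\]
The numbers $\Lambda_g(r,a)$ of the $N^3$ triples add up to $1$. One of them is at least $N^{-3}$, and that triple belongs to $\mathcal T$. Hence
\begin{equation}\label{eq:lower}
\sum_{\mathcal T}\mu_1(r)\mu_2(a)\mu_3\ge N^{-9}\qquad\text{for every good pair }(r,a).
\end{equation}

We show that the $\E_\nu$-measure of the set of good pairs tends to $1$. The set of $(r,s)$ for which $\prod_ix_i(r_i)\cdot\pi(g)\cdot\prod_iy_i(s_i)$ lies in the big cell is Zariski open and contains the origin. The substitution $r=a+c^{-1}$, $s=-a^{-1}$ is birational. So there is a nonzero polynomial $p(c,a)$ such that $(a+c^{-1},a)$ is good whenever $p(c,a)\ne0$. By the Schwartz--Zippel inequality, $p(c,\cdot)$ is a nonzero polynomial with $\nu^l$-probability tending to $1$. For such $c$ its zero set is $\lambda$-null, as required.

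Now (\ref{eq:lower}) and Proposition \ref{prop:mix} give
\[
\liminf\ \E_\nu\sum_{\mathcal T}\Lambda_e(r,a)\ge N^{-9}>0.
\]
Thus some member of $\mathcal T$ is also an $e$-triangle.
\end{proof}

Some hypothesis like (\ref{eq:H}) is necessary: the universal cover of $\SL_2(\R)$ is not absolutely connected (\cite{cp}, \cite[Corollary 5.13]{gis}).

\begin{theorem}\label{thm:split}
For every infinite field $k$ and every $k$-split semisimple $k$-group $G$, the group $[G(k),G(k)]$ is 2-absolutely connected. If $G$ is nontrivial, the constant 2 cannot be lowered.
\end{theorem}
\begin{proof}
Let $\widetilde G\to G$ be the simply connected covering. Theorem \ref{thm:main} with $R=\{e\}$ shows that $\widetilde G(k)$ is 2-ac. Its image in $G(k)$ is $[G(k),G(k)]$ \cite[6.5, 6.6]{bt}. Apply (\ref{lem:basic}$(2),(3)$).
\end{proof}

Together with \cite[Proposition 2.2]{gis} this gives the model-theoretic form of the result.

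\begin{corollary}
Let $\Gamma^*$ be a monster model of an arbitrary first order expansion of $[G(k),G(k)]$, with $G$ and $k$ as in \textup{(\ref{thm:split})}. Then $\Gamma^*=X_{\Theta_A}^2$ for every small $A\subset\Gamma^*$.
\end{corollary}

\subsection{Perfect groups over algebraically closed fields}

Here $K$ is an algebraically closed field of any characteristic, and algebraic groups are identified with their groups of $K$-points. The next lemma is a standard consequence of Kempf's vanishing theorem.

\begin{lemma}\label{lem:borel}
Let $G$ be a perfect connected linear algebraic group, and let $B=T_0\ltimes V$ be a Borel subgroup, with $T_0$ a torus and $V$ unipotent. Then $V=[T_0,V]$.
\end{lemma}
\begin{proof}
The group $[T_0,V]$ is closed and normal in $B$. Suppose that it is smaller than $V$. Then the connected unipotent group $V/[T_0,V]$ is a nontrivial quotient of $B$, so there is a nontrivial homomorphism of algebraic groups $f\colon B\to\GG_a$.

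The variety $G/B$ is the flag variety of the reductive quotient of $G$. Hence $H^1(G/B,\mathcal O)=0$ \cite[II.4.5]{jantzen}, and the $\GG_a$-torsor over $G/B$ induced by $f$ is trivial. This means that there is a regular function $F$ on $G$ with $F(xb)=F(x)+f(b)$ for $x\in G$, $b\in B$. We may assume that $F(e)=0$. For fixed $y$, the function $x\mapsto F(yx)-F(x)$ descends to the complete variety $G/B$, so it is constant and equals $F(y)$. Thus $F$ is a homomorphism extending $f$, which is impossible as $G$ is perfect.
\end{proof}

\begin{theorem}\label{thm:perfect}
Let $G$ be a connected linear algebraic group over an algebraically closed field $K$. If $G(K)$ is perfect, then it is 2-absolutely connected.
\end{theorem}
\begin{proof}
Let $H$ be the quotient of $G$ by its unipotent radical. It is reductive and perfect, hence semisimple. We may assume that $H$ is nontrivial, since a perfect unipotent group is trivial. Let $S\to H$ be the simply connected covering, and let $\Gamma\subseteq G\times S$ be the group of pairs having the same image in $H$. Both projections of $\Gamma$ are surjective. The kernel $R$ of $\pi\colon\Gamma\to S$ is isomorphic to the unipotent radical of $G$, so it is amenable. By (\ref{thm:main}) and (\ref{lem:basic}$(2)$), it suffices to check (\ref{eq:H}).

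Let $B=T_0\ltimes V$ be the Borel subgroup of $G$ which has the same image in $H$ as $B^+$, with $T_0$ chosen to have the same image as $T$. The maps $T_0\to H$ and $U^+\to H$ are injective. Hence $\Gamma^+=T_1\ltimes V_1$, where
\[
T_1=\Gamma\cap(T_0\times T)\cong T,\qquad V_1=\Gamma\cap(V\times U^+)\cong V.
\]
Moreover $R\subseteq V_1$, and $T_1$ acts on $V_1$ through its projection onto $T_0$. By (\ref{lem:borel}), $V_1=[T_1,V_1]$.

Consider a finite-dimensional unitary representation of $\Gamma^+$. The closure $L$ of its image is a solvable compact Lie group, so the identity component $L^\circ$ is abelian and has finite index. The group $T_1$ is divisible, so it maps into $L^\circ$. Since $L^\circ$ is normal, $V_1=[T_1,V_1]$ maps into $L^\circ$ too. Therefore the image of $\Gamma^+$ is abelian, and the representation is trivial on $[T_1,V_1]\supseteq R$.
\end{proof}

Absolutely connected groups are perfect \cite[Proposition 3.5]{gis}. So a connected linear algebraic group over $K$ is either 2-ac or not absolutely connected at all.

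\section{Non-split examples}

We show that in Theorem \ref{thm:split} the word `split' cannot be replaced by `quasi-split', and that it cannot be replaced by `isotropic' even at the cost of a larger constant. The group $\SU(1,2)$ is perfect, and it is the group of real points of a quasi-split, simply connected, absolutely almost simple group.

\begin{proposition}\label{prop:su}
$\SU(1,2)$ is not 2-absolutely connected.
\end{proposition}
\begin{proof}
Let the Hermitian form be $|z_0|^2-|z_1|^2-|z_2|^2$. The first row of $h\in\SU(1,2)$ is $h_{00}(1,p(h))$ and the first column is $h_{00}(1,q(h))^{\mathsf T}$, where $h_{00}\ne0$ and $p(h),q(h)$ lie in the open unit ball of $\mathbb C^2$. Put $\theta(h)=h_{00}/|h_{00}|$. Take a finite partition such that each of $\theta,p,q$ varies by at most $\varepsilon=1/6$ on every cell. We show that condition $(2)$ of (\ref{thm:crit}) fails for $g=\diag(-1,i,i)$.

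Suppose that $h,h',b,b'$ satisfy (\ref{eq:col}). Put $\zeta=p(h)q(b)^{\mathsf T}$ and $\zeta'=p(h')q(b')^{\mathsf T}$. Then $|\zeta|,|\zeta'|<1$ and $|\zeta-\zeta'|\le2\varepsilon$. Moreover
\[
(hb)_{00}=h_{00}b_{00}(1+\zeta),\qquad(h'gb')_{00}=h'_{00}b'_{00}(-1+i\zeta').
\]
So the unit complex numbers $\omega,\omega'$ in the directions of $1+\zeta$ and $-1+i\zeta'$ satisfy $|\omega-\omega'|\le3\varepsilon$. From $|\zeta|,|\zeta'|<1$ we get
\[
|1+\zeta|<2\re\omega,\qquad|\zeta'+i|=|-1+i\zeta'|<-2\re\omega'.
\]
Therefore $\sqrt2\le|1+\zeta|+|\zeta-\zeta'|+|\zeta'+i|<8\varepsilon=4/3$, a contradiction.
\end{proof}

The identity component $\SO(1,2n)^\circ$ is the derived subgroup of the group of real points of an isotropic simple group.

\begin{proposition}\label{prop:so}
If $n>2c$, then $\SO(1,2n)^\circ$ is not $c$-absolutely connected.
\end{proposition}
\begin{proof}
Identify $\SO(2n)$ with the standard maximal compact subgroup. By the Cartan decomposition, every element $h$ equals $\kappa_1a\kappa_2$, with $\kappa_1,\kappa_2\in\SO(2n)$ and $\rank(a-1)\le2$. Hence $\rank(h-\kappa_h)\le2$ for $\kappa_h=\kappa_1\kappa_2$. Recall that $\rank(x-y)$ is a bi-invariant metric on invertible matrices. Using the operator norm, define
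\[
P=\{h:\rank(h-\kappa)\le4\text{ for some }\kappa\in\SO(2n)\text{ with }\|\kappa-1\|<1/c\}.
\]
This set is symmetric, and $h^{-1}h'\in P$ whenever $\|\kappa_h-\kappa_{h'}\|<1/c$. As $\SO(2n)$ is compact, $P$ is thick. For each $h\in P^c$ there is $\kappa\in\SO(2n)$ with $\|\kappa-1\|<1$ and $\rank(h-\kappa)\le4c$. But for $h=\diag(1,-1,\ldots,-1)$ and any such $\kappa$, the rank of $h-\kappa$ is $2n>4c$. So $h\notin P^c$.
\end{proof}

We have not determined the best constant for quasi-split groups.

\begin{question}
Let $G$ be a quasi-split simply connected semisimple group over an infinite field $k$. Is $G(k)$ always 3-absolutely connected?
\end{question}

\end{document}
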